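\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{result}{Result}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\paper[Hidden supersymmetry and circulating currents]{Hidden supersymmetry of multiplicative white--noise processes with circulating steady currents}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The two supersymmetries of equilibrium Langevin dynamics can be extended to steady states by means of an antisymmetric mobility. This extension is obstructed whenever the stationary current winds around the configuration space. In this work, we show that a multivalued superpotential removes the obstruction. We consider nondegenerate multiplicative white noise on a closed manifold of any dimension, in any prescription, and we classify the first-order supercharges, linear in the Grassmann variables at leading order, which complete the BRST charge to an $N=2$ algebra. We prove that such a supercharge exists for every drift on tori, on closed surfaces and on their products, and for an open dense set of drifts on every closed manifold. An explicit three-dimensional example shows that exceptional drifts do occur. The second supersymmetry is spontaneously broken exactly when the mean winding is nonzero. Finally, we obtain the corresponding Ward--Takahashi identities, including a fluctuation-dissipation theorem of equilibrium form for suitably weighted trajectories.
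\end{abstract}

\pacs{05.40.-a, 02.50.Ey, 05.10.Gg, 11.30.Pb}

\maketitle

\section{Introduction}

Many stochastic systems are described by angles or orientations. Colloids in periodic landscapes, rotary motors, coupled phase oscillators and classical magnetic moments are familiar examples. Their mobility generally depends on the state, so the noise is {\em multiplicative}. When they are driven, they reach steady states in which probability circulates, and the typical trajectory winds around the configuration space at a finite rate.

In equilibrium, Langevin dynamics has a hidden symmetry which mixes the physical variables with auxiliary Grassmann ones~\cite{PS,FT}. There are two nilpotent charges. The BRST charge $Q$ expresses conservation of probability, a second charge $\bar Q$ yields the fluctuation-dissipation theorem~\cite{CKS}, and their anticommutator generates the time evolution. Gonz\'alez Arenas and Barci~\cite{AB} built this $N=2$ supersymmetry (SUSY) for one variable with multiplicative white noise, in an arbitrary discretization prescription, assuming a vanishing stationary current. They asked whether a related symmetry exists in out-of-equilibrium steady states.

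Several partial answers are available. Marguet {\em et al}~\cite{MACL} treated irreversible dynamics with additive noise, using two Grassmann actions, one invariant under the BRST charge and the other under the additional charges. Sethi and Weiderpass~\cite{SW} recently represented nonconservative dynamics by an action with a single real supercharge, which replaces the BRST charge. In the usual action, they find two charges only for a closed force one-form. Ovchinnikov~\cite{Ov} has constructed a further supercharge implicitly, from the exact spectrum.

The closest work starts from Graham's decomposition of the drift~\cite{Graham,ELS}, in which the potential is minus the logarithm of the stationary density and the mobility has an antisymmetric part. Such mobilities lead to two local supercharges~\cite{Bismut,TTK}. H\'erau, Hitrik and Sj\"ostrand~\cite{HHS} showed that a general diffusion has this structure when its stationary current is the divergence of an antisymmetric tensor. On a compact manifold, this excludes every process with nonzero mean winding. Barp {\em et al}~\cite{Barp} isolated the missing part of the drift as a harmonic {\em topological obstruction}. If the manifold has a nonzero first Betti number, a generic drift is obstructed.

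In this work, we show that the obstruction comes from requiring the potential to be single-valued. The supersymmetry algebra only requires its gradient to be a closed one-form, and the periods of this form are free parameters. Our main result is that they can be adjusted so that $Q$ and a local $\bar Q$ are symmetries of the same theory, with no fields beyond the usual Grassmann partners. This is possible for {\em every} drift on a class of manifolds which contains all tori and all closed surfaces, and for an open dense set of drifts on {\em every} closed manifold. We also exhibit processes for which it is impossible, so the last statement cannot be extended to all drifts.

Some ingredients are borrowed. Multivalued potentials in supersymmetric quantum mechanics go back to Novikov and Witten~\cite{Novikov,Witten}, and they cover the case of a closed force. The generating function of the winding numbers is well studied~\cite{LP,GM}, and its nonzero root for a single current is known as the effective affinity~\cite{RN}. The idea of tuning a closed one-form until a principal eigenvalue vanishes, and then using twisted cohomology, appears in the work of Apostolov and Dloussky on complex surfaces~\cite{AD}. An exponential change of variables is also used in periodic homogenization~\cite{Cap}. That one sits at the minimum of the generating function, so it would deform $Q$ and shift the Hamiltonian. Here, both are kept intact.

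The presentation is arranged as follows. Sections~\ref{model} and~\ref{winding} introduce the model and its winding currents. In section~\ref{susy} we classify the supercharges and give the superfield action. Section~\ref{existence} contains the existence theorem and the counterexample, and section~\ref{ward} the Ward--Takahashi identities. We conclude in section~\ref{discussion}. The part of the existence proof which deals with arbitrary manifolds is given in \ref{appendix}.

\section{Multiplicative white--noise evolution on a closed manifold}
\label{model}

Let $M$ be a compact connected manifold without boundary, of dimension $n$. We fix a Riemannian metric, with connection $\nabla$ and volume $\mu$ normalized to one. Integrals are taken over $M$ with respect to $\mu$, and all coefficients are real and smooth. We consider the Langevin equation
\begin{equation}
\frac{dx}{dt}=f(x)+\sum_a g_a(x)\zeta_a(t),\qquad
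\langle\zeta_a(t)\zeta_{a'}(t')\rangle=\delta_{aa'}\delta(t-t'),
\label{langevin}
\end{equation}
with finitely many independent Gaussian noises. The drift $f$ is arbitrary. We only assume that the vector fields $g_a$ span the tangent space at each point.

By the $\alpha$-prescription we mean the Stratonovich equation with drift $f+(\alpha-\frac12)\sum_a\nabla_{g_a}g_a$. In flat coordinates, this amounts to evaluating $g_a$ at $(1-\alpha)x(t)+\alpha x(t+\Delta t)$. The generator of the process is
\begin{equation}
Lu=\dv(D\,du)+b\cdot du,
\label{generator}
\end{equation}
where the dot pairs vectors with one-forms, and
\begin{equation}
\fl D=\frac12\sum_a g_a\otimes g_a>0,\qquad
b=f+\sum_a\left[\left(\alpha-\frac12\right)\nabla_{g_a}g_a-\frac12(\dv g_a)g_a\right].
\end{equation}
For one variable, $b=f-(1-\alpha)gg'$, as in~\cite{AB}. Since $f\mapsto b$ is a translation, a statement about all $b$, or about an open dense set of $b$, holds for $f$ in each prescription.

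For a contravariant tensor $A$ we write $(A\omega)^i=A^{ij}\omega_j$ and $A(\omega,\omega')=A^{ij}\omega_i\omega'_j$. Given a one-form $\beta$, we define $d_\beta=d+\beta\wedge$ on differential forms, and we call $\delta_\beta$ its transpose, which acts on antisymmetric contravariant tensors. On a vector field $X$ and on an antisymmetric tensor $K$, in coordinates where $d\mu=d^nx$,
\begin{equation}
\delta_\beta X=-\dv X+\beta\cdot X,\qquad (\delta_\beta K)^j=-(\partial_i-\beta_i)K^{ij}.
\end{equation}
For any function $u$, $[\delta_\beta,u]=-\iota_{du}$, where $\iota$ denotes contraction. The operator $\delta_\beta^2$ is the transpose of $d\beta\wedge$, so it contains no derivatives and vanishes exactly when $\beta$ is closed. In that case $\beta=dW$ locally, with $W$ a {\em multivalued potential}, and
\begin{equation}
d_\beta=e^{-W}d\,e^{W},\qquad \delta_\beta=e^{W}\delta_0\,e^{-W}.
\end{equation}

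For closed $\beta$, the Hodge theorem for the elliptic complex $d_\beta$ gives three facts.
\begin{itemize}
\item[(H1)] A vector field $X$ has the form $\delta_\beta K$ if and only if $\int\omega\cdot X=0$ for all one-forms with $d_\beta\omega=0$.
\item[(H2)] A one-form $\omega$ has the form $d_\beta\phi$ if and only if $\int\omega\cdot X=0$ for all vector fields with $\delta_\beta X=0$.
\item[(H3)] If $\beta$ is not exact, every function has the form $\delta_\beta X$. Indeed, a nonzero solution of $d_\beta\phi=0$ would give $\beta=-d\ln|\phi|$.
\end{itemize}

\section{Stationary distribution and winding currents}
\label{winding}

\subsection{Fokker--Planck approach}

The process has a unique stationary density $P=e^{-U}>0$, whose current
\begin{equation}
J=bP-D\,dP=P\,(b+D\,dU)
\end{equation}
is divergence free. Therefore, for a closed one-form $\omega$, the number
\begin{equation}
v(\lambda)=\int\omega\cdot J
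\end{equation}
depends only on its class $\lambda=[\omega]\in H^1(M;\RR)\simeq\RR^r$, where $r$ is the first Betti number. It is the stationary mean of $t^{-1}\int_0^t\omega\circ dx$, so we call the linear form $v$ the {\em mean winding}.

\subsection{Multivalued potentials}

Let $\beta$ be closed and put $j=b+D\beta$. The tilted generator $L_\beta=e^{-W}Le^{W}$ is globally defined, and
\begin{equation}
L_\beta u=\dv(D\,d_\beta u)+j\cdot d_\beta u,\qquad L_\beta^*1=\delta_\beta j,
\label{tilted}
\end{equation}
where the star denotes the transpose.

We use the Krein--Rutman theorem in the following standard form. A real second-order elliptic operator on $M$ has exactly one eigenvalue with a positive eigenfunction. This eigenvalue is algebraically simple, and it is shared by the transpose. By simplicity, the eigenvalue and the normalized eigenfunction depend smoothly on the coefficients.

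Now, $L^*_{\beta+d\phi}1=e^{\phi}L^*_\beta e^{-\phi}$. Thus, each class $\lambda$ contains exactly one form $\beta_\lambda$ such that
\begin{equation}
\delta_{\beta_\lambda}j_\lambda=\Lambda(\lambda)\ \ \mbox{is constant},\qquad j_\lambda=b+D\beta_\lambda .
\label{Lambda}
\end{equation}
Both $\beta_\lambda$ and $\Lambda(\lambda)$ are smooth in $(\lambda,b)$. The principal eigenvalue $\Lambda$ is the scaled cumulant generating function of the winding numbers. For the trivial class, $\beta_0=dU$, $j_0=J/P$ and $\Lambda(0)=0$.

We will need the convexity of $\Lambda$~\cite{LP}, which follows from a short calculation. Fix a class $\lambda'$, write $\beta'=\beta_{\lambda'}$, and let $h>0$ solve $L_{\beta'}h=\Lambda(\lambda')h$ with $\int h=1$. With $\nu=\beta_\lambda-\beta'$, equation~(\ref{Lambda}) reads
\[
\Lambda(\lambda)=\Lambda(\lambda')+\nu\cdot j_{\lambda'}+\delta_{\beta'}(D\nu)+D(\nu,\nu).
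\]
Multiplying by $h$ and integrating, we find
\begin{equation}
\Lambda(\lambda)=\Lambda(\lambda')+\int\nu\cdot\left(hj_{\lambda'}+D\,d_{\beta'}h\right)+\int h\,D(\nu,\nu).
\end{equation}
By (\ref{tilted}) and (\ref{Lambda}), the vector field in brackets is divergence free. The middle term is then linear in $\lambda-\lambda'$, and $\Lambda$ is strictly convex. For $\lambda'=0$ we have $h=P$ and $d_{\beta'}h=0$, so that
\begin{equation}
\Lambda(\lambda)=v(\lambda)+\int P\,D(\nu,\nu)\ \ge\ v(\lambda)+\kappa|\lambda|^2,\qquad \nu=\beta_\lambda-dU .
\label{coercive}
\end{equation}
Here $\kappa>0$, because the $L^2$ norm of a closed form bounds its class. In particular, $v$ is the derivative of $\Lambda$ at the origin, and $\Lambda>0$ for $|\lambda|\ge\rho$, with a radius $\rho$ which can be chosen locally uniformly in $b$.

\section{Grassmann variables and hidden symmetries}
\label{susy}

\subsection{Classification of the supercharges}

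We work in the operator formalism, which is free of discretization ambiguities. The states of the Grassmann-extended theory are differential forms. The Grassmann variables act as $dx^i\wedge$ and $\iota_{\partial_i}$, and the BRST charge is $Q=d$. We call a real first-order differential operator $\bar Q$, which lowers the degree by one, a {\em second supercharge} if
\begin{itemize}
\item[(i)] for each function $u$, $[\bar Q,u]$ is the contraction with a vector field;
\item[(ii)] $\bar Q^2=0$;
\item[(iii)] the Hamiltonian $H=\{Q,\bar Q\}$ equals $-L$ on functions.
\end{itemize}
Condition (i) says that the variation of $x$ is linear in the Grassmann variables, as it is for a superfield. By (ii), $H$ commutes with both charges. By (iii), the sector without fermions is exactly the process~(\ref{langevin}).

These conditions can be solved completely. From (i), $[\bar Q,u]=-\iota_{A^Tdu}$ for some tensor $A$. The second-order terms of (iii) give
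\begin{equation}
A=D+K,\qquad K^T=-K .
\end{equation}
Since $D>0$, $A$ is invertible. We let it act on $k$-forms through its exterior powers. Then $\iota_{du}A=A\,\iota_{A^Tdu}$, so $A\bar QA^{-1}$ has the same commutators with functions as $\delta_0$. Consequently,
\[
A\bar QA^{-1}=\delta_\beta+T_k\qquad\mbox{on tensors of degree }k,
\]
where $T_k$ contains no derivatives, and the one-form $\beta$ is uniquely fixed by requiring $T_1=0$.

Suppose that $T_k=0$, with $k\ge1$. In degree $k+1$, condition (ii) becomes $\delta_\beta^2+\delta_\beta T_{k+1}=0$. Commuting this with a function $u$ gives $\iota_{du}T_{k+1}=0$. As $u$ is arbitrary and $T_{k+1}$ takes values in degree $k\ge1$, we get $T_{k+1}=0$. By induction, all the $T_k$ vanish, and (ii) reduces to $d\beta=0$. Finally,
\[
\delta_\beta A\,du=-\dv(D\,du)+(D\beta+\delta_\beta K)\cdot du ,
\]
which we compare with (\ref{generator}). All the steps are reversible, and we have proved the following statement.

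\begin{result}
The second supercharges are exactly the operators
\begin{equation}
\bar Q=A^{-1}\delta_\beta A,\qquad A=D+K,
\label{Qbar}
\end{equation}
where $K$ is antisymmetric and
\begin{equation}
d\beta=0,\qquad b+D\beta=-\delta_\beta K .
\label{master}
\end{equation}
Equivalently, $Lu=e^{W}\dv\left(e^{-W}(D+K)\,du\right)$, with $W$ possibly multivalued.
\end{result}

We say that a class $\lambda$ is {\em admissible} if (\ref{master}) has a solution with $[\beta]=\lambda$. Applying $\delta_\beta$ to (\ref{master}) shows that, in this case, $\beta=\beta_\lambda$ and $\Lambda(\lambda)=0$. Together with (H1), this gives
\begin{equation}
\fl\lambda\mbox{ is admissible}\iff\int\omega\cdot j_\lambda=0\ \mbox{ for all one-forms with } d_{\beta_\lambda}\omega=0 .
\label{admissible}
\end{equation}
For $\lambda=0$, these forms are $P$ times a closed form. Therefore, {\em the trivial class is admissible if and only if $v=0$}. This is the case covered by~\cite{HHS,Barp}.

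\subsection{Covariant (superfield) representation}

It is useful to translate (\ref{Qbar}) into the language of~\cite{AB}. With
\[
\fl\Phi^i=x^i+\bar\theta\eta^i+\bar\eta^i\theta+i\tilde\varphi^i\bar\theta\theta,\qquad
\bar{\cal D}=\partial_\theta,\qquad {\cal D}=\frac12\partial_{\bar\theta}-\theta\partial_t ,
\]
the corresponding classical action is
\begin{equation}
S=\frac12\int dt\,d\theta\,d\bar\theta\,\left\{B_{ij}(\Phi)\,\bar{\cal D}\Phi^i\,{\cal D}\Phi^j+W(\Phi)\right\},\qquad B=(A^T)^{-1}.
\label{action}
\end{equation}
Supersymmetry is manifest. The multivaluedness of $W$ is harmless, because the Grassmann integration removes constants. In terms of $\varphi_j=\frac12\tilde\varphi^iB_{ij}$, the bosonic part of the Lagrangian is $i\varphi\cdot(\dot x+A^T\beta)+D(\varphi,\varphi)$. For one variable, $B/2=1/g^2$, and (\ref{action}) takes the form found in~\cite{AB}. The drift terms containing derivatives of $A$ depend on the operator ordering, which is fixed by (\ref{Qbar}). We use (\ref{action}) only as a dictionary, and none of the proofs relies on a functional integral.

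\section{Existence of supersymmetry out of equilibrium}
\label{existence}

When $v\neq0$, we must look for an admissible class among the nonzero roots of $\Lambda$. The equation $\Lambda(\lambda)=0$ is only one of the conditions~(\ref{admissible}). We now reduce the others to finitely many equations and show that they can be solved simultaneously.

\subsection{Reduction to finitely many equations}

Choose a finite presentation of the fundamental group $\pi$ of $M$, with generators $\gamma_1,\ldots,\gamma_N$ and $m$ relators. Write $\lambda(\gamma)$ for the period of $\lambda$ along $\gamma$. A {\em cocycle} is a map $c:\pi\to\RR$ such that
\begin{equation}
c(\gamma\gamma')=c(\gamma)+e^{\lambda(\gamma)}c(\gamma').
\label{cocycle}
\end{equation}
We identify it with the vector $(c(\gamma_1),\ldots,c(\gamma_N))\in\RR^N$. A vector defines a cocycle exactly when its expansion by (\ref{cocycle}) vanishes on each relator. The space of cocycles is thus
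\begin{equation}
Z(\lambda)=\ker\mathsf{R}(\lambda),
\end{equation}
where $\mathsf{R}(\lambda)$ is the $m\times N$ matrix of Fox derivatives~\cite{Fox}. In an integral basis of $H^1$, its entries are Laurent polynomials in $e^{\lambda_1},\ldots,e^{\lambda_r}$. At the origin, $Z(0)={\rm Hom}(\pi,\RR)$ has dimension $r$. For every $\lambda$, there is the distinguished cocycle
\begin{equation}
c_\lambda(\gamma)=e^{\lambda(\gamma)}-1 .
\end{equation}

On the universal cover of $M$, let $W$ be the primitive of $\beta=\beta_\lambda$ which vanishes at a fixed base point, so that $W(\gamma x)=W(x)+\lambda(\gamma)$. Fix a smooth compactly supported function $\psi\ge0$ on the cover with $\sum_\gamma\psi(\gamma^{-1}x)=1$. For $c\in Z(\lambda)$, we define
\begin{equation}
G_c(x)=\sum_{\gamma\in\pi}c(\gamma)\,\psi(\gamma^{-1}x),\qquad \omega_c=e^{-W}dG_c .
\end{equation}
Equation~(\ref{cocycle}) gives
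\begin{equation}
G_c(\gamma x)=e^{\lambda(\gamma)}G_c(x)+c(\gamma).
\label{equivariance}
\end{equation}
Hence $\omega_c$ is a one-form on $M$, and $d_\beta\omega_c=0$.

Conversely, if $d_\beta\omega=0$, then $e^W\omega=dG$ on the cover. The difference $G(\gamma x)-e^{\lambda(\gamma)}G(x)$ is a constant $c(\gamma)$, and $c$ is a cocycle. The function $\phi=e^{-W}(G-G_c)$ is invariant under $\pi$, and therefore
\begin{equation}
\omega=\omega_c+d_\beta\phi .
\label{decomposition}
\end{equation}

Only finitely many terms of $G_c$ are nonzero on a compact fundamental domain. We write the corresponding $\gamma$ as words in the generators, once and for all, and expand $c(\gamma)$ by (\ref{cocycle}). This defines a vector $F(\lambda)\in\RR^N$, smooth in $(\lambda,b)$, such that
\begin{equation}
F(\lambda)\cdot c=\int\omega_c\cdot j_\lambda\qquad\mbox{for all }c\in Z(\lambda).
\label{F}
\end{equation}
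For the distinguished cocycle, $G_{c_\lambda}=e^W\phi_\lambda-1$, where $\phi_\lambda=e^{-W}\sum_\gamma e^{\lambda(\gamma)}\psi(\gamma^{-1}x)$ is a positive function on $M$. Then $\omega_{c_\lambda}=d_\beta\phi_\lambda$, and (\ref{Lambda}) gives the key identity
\begin{equation}
F(\lambda)\cdot c_\lambda=\Lambda(\lambda)\int\phi_\lambda .
\label{key}
\end{equation}

If $F(\lambda)$ is orthogonal to $Z(\lambda)$, equation~(\ref{key}) forces $\Lambda(\lambda)=0$. Then $j_\lambda$ annihilates both terms of (\ref{decomposition}), and (\ref{admissible}) holds. The converse is clear from (\ref{F}). In this way,
\begin{equation}
\lambda\mbox{ is admissible}\iff F(\lambda)\perp Z(\lambda).
\label{criterion}
\end{equation}

\subsection{A parity argument}
\label{parity}

Since $\mathsf{R}(0)$ has rank $N-r$, we can select $N-r$ rows which are independent at $\lambda=0$. Call $\mathsf{R}'(\lambda)$ the matrix they form. We say that $M$ is {\em regular} if, for some presentation and some selection, $\mathsf{R}'(\lambda)$ has rank $N-r$ for every $\lambda$. The following manifolds are regular.
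\begin{itemize}
\item All $M$ with $r=0$, such as spheres of dimension at least two.
\item All $M$ whose fundamental group is generated by $r$ elements, since no row is needed. These include the tori and the orientable surfaces of any genus.
\item Nonorientable surfaces. There $r=N-1$, the relator is $\gamma_1^2\cdots\gamma_N^2$, and the first entry of its row is $1+e^{\lambda(\gamma_1)}>0$.
\item Products of regular manifolds, for which $\mathsf{R}'$ can be taken block diagonal.
\end{itemize}

Let $M$ be regular. If $r=0$, then $v=0$ and the trivial class is admissible, so we suppose $r\ge1$. The spaces $E_\lambda=\ker\mathsf{R}'(\lambda)$ form a vector bundle $E$ of rank $r$ over $\RR^r$, with $E_\lambda\supset Z(\lambda)$ and $E_0=Z(0)$. We compare two of its sections,
\begin{equation}
\sigma(\lambda)=c_\lambda,\qquad s(\lambda)=\mbox{orthogonal projection of }F(\lambda)\mbox{ on }E_\lambda .
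\end{equation}
The section $\sigma$ vanishes only at $\lambda=0$. This zero is nondegenerate, because the derivative $\lambda\mapsto(\lambda(\gamma_1),\ldots,\lambda(\gamma_N))$ is an isomorphism onto $Z(0)$. On the other hand, equations (\ref{coercive}) and (\ref{key}) give $s\cdot\sigma>0$ for $|\lambda|\ge\rho$. The homotopy $(1-\tau)\sigma+\tau s$, $0\le\tau\le1$, therefore has all its zeros in a compact set.

Suppose that $s$ has no zero. By a small compactly supported perturbation which fixes the two ends, we can make the homotopy transverse to the zero section~\cite{Hirsch}. Its zeros then form a compact one-dimensional manifold with exactly one boundary point, which is impossible. Hence $s$ vanishes at some $\lambda$, and this class is admissible by (\ref{criterion}).

On a general manifold, the rank of $\mathsf{R}'$ drops on an algebraic subset in the variables $e^{\lambda_k}$. In \ref{appendix} we extend $E$ across this set and show that, for generic drifts, the zero avoids it. We thus arrive at our main result.

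\begin{result}
\label{main}
Fix the noise fields $g_a$ and the prescription $\alpha$.
\begin{itemize}
\item[(a)] If $M$ is regular, the process (\ref{langevin}) has a second supercharge for every drift $f$.
\item[(b)] On any closed manifold, the drifts with a second supercharge contain an open dense set in the $C^\infty$ topology.
\end{itemize}
\end{result}

On a torus, the commutation relations show that $Z(\lambda)$ is spanned by $c_\lambda$ for $\lambda\neq0$. Hence {\em every} nonzero root of $\Lambda$ is admissible. On an orientable surface of genus $\mathsf{g}\ge2$, instead, $\dim Z(\lambda)=2\mathsf{g}-1$ for $\lambda\ne0$. There are then $2\mathsf{g}-2$ conditions besides $\Lambda=0$, and the parity argument solves all of them together.

As an explicit example, take two angles $(x,y)$ with $D={\rm diag}(D_1(x,y),D_2(y))$ and $b=(b_1(y),b_2(y))$, and assume $\oint(b_2/D_2)\,dy\neq0$. Equation~(\ref{master}) is solved by
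\begin{equation}
\beta=-\frac{b_2}{D_2}\,dy,\qquad K^{yx}=k(y),\qquad k'+\frac{b_2}{D_2}\,k=b_1,
\end{equation}
and the last equation has a unique periodic solution. The force $D^{-1}b$ is not closed in general, and $v\neq0$ by (\ref{coercive}). Neither a closed force nor a single-valued potential describes this process.

\subsection{Processes without a second supercharge}

The restriction to a dense set in Result~\ref{main}(b) is necessary. Consider the integer matrix with rows $(2,1)$ and $(1,1)$, whose eigenvalues are $e^{\pm\ell}$. Let $(x,y)$ be coordinates along its eigenvectors on the two-torus. We define $M$ as the quotient of $T^2\times\RR$ by
\[
(x,y,z)\mapsto(e^{\ell}x,e^{-\ell}y,z+\ell).
\]
The vector fields $e_1=e^z\partial_x$, $e_2=e^{-z}\partial_y$ and $e_3=\partial_z$ are well defined on $M$ and preserve $dx\,dy\,dz$. The space $H^1(M;\RR)$ is spanned by $dz$. We take
\begin{equation}
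L=e_1^2+e_2^2+e_3^2+p\,e_3+q\,e_1,\qquad p\neq0 .
\end{equation}

For $\beta=l\,dz$ we have $j=(p+l)e_3+qe_1$ and $\delta_\beta j=l(l+p)$, which is constant. So $\Lambda=l(l+p)$ and $v([dz])=p\neq0$. The only candidate is therefore $l=-p$, for which $j=qe_1$. Since $\delta_\beta(e_3\wedge e_1)=(l-1)e_1$, equation~(\ref{master}) is solved by
\begin{equation}
K=\frac{q}{1+p}\,e_3\wedge e_1\qquad(p\neq-1).
\end{equation}
The pole at $p=-1$ cannot be removed. In that case $\beta=dz$, and the one-form $\omega=e^{-z}dx$ satisfies $d_\beta\omega=0$ and $\int\omega\cdot j=q$. By (\ref{admissible}), {\em there is no second supercharge when $p=-1$ and $q\neq0$}.

The same mechanism settles the case of a single winding number.

\begin{result}
Let $r=1$ and fix $D$. Every drift has a second supercharge if and only if, for each closed non-exact $\beta$, every $d_\beta$-closed one-form is $d_\beta$-exact.
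\end{result}

Indeed, suppose the condition holds. If $v=0$, the trivial class is admissible. If $v\neq0$, equation~(\ref{coercive}) shows that $\Lambda$ has a root $\lambda\neq0$. There $j_\lambda$ annihilates the $d_\beta$-exact forms, so (\ref{admissible}) is satisfied.

Suppose now that the condition fails for some $\beta$ and $\omega$. By (H2), there is a vector field $j$ with $\delta_\beta j=0$ and $\int\omega\cdot j\neq0$. For the drift $b=j-D\beta$, the class $[\beta]$ is a root of $\Lambda$ which is not admissible. Equation~(\ref{coercive}) gives $v\neq0$, so the root $\lambda=0$ is not admissible either. By strict convexity, there is no other root.

\section{Ward--Takahashi identities out of equilibrium}
\label{ward}

\subsection{Spontaneous breaking}

Let $\bar Q$ be a second supercharge, with class $\lambda$. The right ground state of $H$ in degree zero is the constant function, which both charges annihilate. The left ground state is the stationary average $\langle u\rangle=\int Pu$. We say that $\bar Q$ is {\em unbroken} if $\langle\bar Q\omega\rangle=0$ for all one-forms $\omega$. From (\ref{Qbar}),
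\begin{equation}
\langle\bar Q\omega\rangle=\int\omega\cdot\xi,\qquad \xi=A^Td_\beta P=PA^T\nu,\qquad \nu=\beta-dU .
\label{goldstino}
\end{equation}
Since $\langle\bar QH\omega\rangle=-\langle L\bar Q\omega\rangle=0$, a nonzero $\xi$ is a left zero mode of $H$ with one fermion, that is, a Goldstino. Choosing $\omega=\nu$ and using (\ref{coercive}) with $\Lambda(\lambda)=0$, we obtain the order parameter
\begin{equation}
\langle\bar Q\nu\rangle=\int P\,D(\nu,\nu)=-v(\lambda).
\end{equation}
If $\lambda\neq0$, this is strictly positive, so $\bar Q$ is broken and $v\neq0$. If $\lambda=0$, then $\nu=0$ and $\xi=0$, and we already know that $v=0$. Thus, {\em a second supercharge is spontaneously broken if and only if the mean winding is nonzero}.

\subsection{Linear response}

We perturb the superpotential, $W\to W-\epsilon(t)O(x)$, keeping $A$ fixed. This adds $\epsilon A^TdO$ to the drift, and it is the usual perturbation of the potential when $K=0$. For an observable $u$ and $t>0$, put $u_t=e^{tL}u$. The stationary correlation and the susceptibility are
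\begin{equation}
C(t)=\langle O\,u_t\rangle,\qquad
\chi(t)=\left.\frac{\delta\,\mathbb{E}\,u(x(t))}{\delta\epsilon(0)}\right|_{\epsilon=0}=\langle A(dO,du_t)\rangle .
\end{equation}
The supersymmetry algebra gives
\begin{equation}
\bar Q(O\,Qu_t)=-O\,Lu_t-A(dO,du_t).
\end{equation}
Averaging this identity and using (\ref{goldstino}), we find
\begin{equation}
\chi(t)=-\partial_tC(t)-\int O\,\xi\cdot du_t .
\label{FDT}
\end{equation}
For $v=0$, this is the steady-state theorem of~\cite{Graham,ELS}. For $v\neq0$, it has the structure of the modified relations of~\cite{SS,CFG}, with the whole violation carried by the Goldstino.

There is also an identity with no correction term. Draw $x(0)$ from $\mu$, and give each trajectory the weight
\begin{equation}
\Xi_t=\exp\int_0^t\beta\circ dx .
\end{equation}
Lifting the process to the universal cover shows that $\mathbb{E}[\Xi_t\,u(x(t))\,|\,x(0)=\cdot\,]=e^{tL_\beta}u$. By Result~1,
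\begin{equation}
L_\beta=-\delta_0A\,d_\beta .
\label{factor}
\end{equation}
In particular, $\mathbb{E}\,\Xi_t=1$ for all $t$. Let $C_\beta(t)=\mathbb{E}[O(x(0))\,\Xi_t\,u(x(t))]$. Let $\chi_\beta(t)$ be the response of $\mathbb{E}[\Xi_t\,u(x(t))]$ to the same drift perturbation at time $0^+$, with the weight held fixed. Then
\[
C_\beta(t)=\int O\,e^{tL_\beta}u,\qquad \chi_\beta(t)=\int A\left(dO,d_\beta e^{tL_\beta}u\right),
\]
and an integration by parts in (\ref{factor}) gives
\begin{equation}
\chi_\beta(t)=-\partial_tC_\beta(t).
\label{weighted}
\end{equation}
Conversely, suppose that (\ref{weighted}) holds for all $O$ and $u$, for some closed $\beta$ and some tensor $A$. The limit $t\to0$ gives (\ref{factor}), and hence a second supercharge.

\begin{result}
A second supercharge exists if and only if the fluctuation-dissipation theorem holds in the equilibrium form (\ref{weighted}) for some closed $\beta$ and some tensor $A$. In particular, this is the case for all the drifts covered by Result~\ref{main}.
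\end{result}

\section{Discussion and conclusions}
\label{discussion}

We have studied the $N=2$ supersymmetry of multiplicative white-noise processes without assuming detailed balance, a closed force or a vanishing mean winding. The algebra fixes the second supercharge in terms of an antisymmetric tensor and a closed one-form. The topological obstruction of~\cite{HHS,Barp} is the condition for this form to be exact. Once its periods are allowed to vary, the obstruction disappears for all drifts on regular manifolds, and for an open dense set of drifts on any closed manifold.

This answers the question of~\cite{AB} for nondegenerate noise on a closed configuration space, in every prescription. A winding current does not, in general, destroy the second supersymmetry. It breaks it spontaneously. The remaining exceptions are resonances between the roots of $\Lambda$ and the twisted cohomology of the manifold, as the three-dimensional example shows.

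The construction has some limits. The supercharges are differential operators, but finding their coefficients requires solving global elliptic problems and the equations~(\ref{criterion}), much as the charges of~\cite{MACL} require the steady state. The Hamiltonian need not be Hermitian. For $r\ge2$, we have not determined exactly which manifolds have exceptional drifts. Finally, compactness and ellipticity enter the existence proof, so inertial dynamics and field theories require further work.

\appendix
\section{}
\label{appendix}

Here we prove Result~\ref{main}(b), assuming $r\ge1$. Let ${\cal U}\subset\RR^r$ be the open set where $\mathsf{R}'(\lambda)$ has rank $N-r$. It contains the origin, and $E_\lambda=\ker\mathsf{R}'(\lambda)\supset Z(\lambda)$ is a bundle of rank $r$ over it.

We use Hironaka's principalization theorem~\cite{Hironaka,BM} in the following form. Let finitely many real Laurent polynomials be given on $(0,\infty)^r$, not all zero. Then there are a real-analytic manifold ${\cal X}$ of dimension $r$ and a proper analytic map $\varpi:{\cal X}\to(0,\infty)^r$ with these properties:
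\begin{itemize}
\item $\varpi$ is an isomorphism over the complement of their common zero set, and the preimage of this complement is dense;
\item near each point of ${\cal X}$, one of the pulled-back polynomials divides all the others.
\end{itemize}

We apply this to the maximal minors of $\mathsf{R}'$, identifying $(0,\infty)^r$ with $\RR^r$ through the variables $e^{\lambda_k}$. The minors are the Pl\"ucker coordinates of the row space of $\mathsf{R}'$. After division by the distinguished one, they extend analytically and do not all vanish. Thus $E$ extends to a subbundle of ${\cal X}\times\RR^N$ of rank $r$. The set $\Sigma={\cal X}\setminus\varpi^{-1}({\cal U})$ is analytic and has empty interior, so it is contained in countably many smooth hypersurfaces. The bundle and $\Sigma$ do not depend on the drift.

For $z\in{\cal X}$, write $\lambda=\varpi(z)$. By continuity, $\sigma(z)=c_\lambda$ is a section of $E$ on all of ${\cal X}$. It still has a single nondegenerate zero, because $\varpi$ is an isomorphism near the origin. For a drift $b$ and a vector $a\in\RR^m$, define
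\begin{equation}
s_{b,a}(z)=\mbox{orthogonal projection of }F(\lambda;b)+\mathsf{R}(\lambda)^Ta\mbox{ on }E_z .
\end{equation}
The added term is orthogonal to $Z(\lambda)$. So $s_{b,a}\cdot\sigma=\Lambda(\lambda)\int\phi_\lambda$ is positive outside the compact set $\varpi^{-1}\{|\lambda|\le\rho\}$. The parity argument of section~\ref{parity} uses no orientation and applies on ${\cal X}$ without change. It shows that $s_{b,a}$ has a zero. If this zero is not in $\Sigma$, then $E_z\supset Z(\lambda)$, and $\lambda$ is admissible by (\ref{criterion}).

Let ${\cal O}$ be the set of drifts $b$ such that, for some $a$, the section $s_{b,a}$ has no zero in $\Sigma$. All these drifts have a second supercharge. The set ${\cal O}$ is open, because $F$ is continuous and $\rho$ is locally uniform in $b$. It remains to show that it is dense.

Fix a drift $b_0$ and a class $\lambda\neq0$. We claim that the derivative of $F(\lambda;b)+\mathsf{R}(\lambda)^Ta$ with respect to $(b,a)$, at $b=b_0$, maps onto $\RR^N$. Let $c$ be orthogonal to its range. Varying $a$ shows that $c\in Z(\lambda)$. Next, put $\beta=\beta_\lambda$, and let $Y$ be a vector field such that $\delta_\beta Y$ is constant. By the uniqueness in (\ref{Lambda}), the change $b_0\to b_0+\epsilon Y$ leaves $\beta_\lambda$ unchanged. Equation~(\ref{F}) then gives
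\begin{equation}
\int\omega_c\cdot Y=0\qquad\mbox{whenever }\delta_\beta Y\mbox{ is constant}.
\label{annihilate}
\end{equation}
Taking $\delta_\beta Y=0$ and using (H2), we get $\omega_c=d_\beta\phi$. This means that $G_c=e^W\phi-\tau$ for a constant $\tau$, and (\ref{equivariance}) gives $c=\tau c_\lambda$. By (H3), we can also choose $Y$ with $\delta_\beta Y=1$. Then (\ref{annihilate}) reads $\tau\int\phi_\lambda=0$. Hence $c=0$, which proves the claim.

Choose $\rho$ valid in a neighborhood of $b_0$. The set $\Sigma_\rho=\Sigma\cap\varpi^{-1}\{|\lambda|\le\rho\}$ is compact, and $\lambda\neq0$ on it. By the claim and compactness, there is a finite-dimensional space ${\cal Y}$ of vector fields with the following property. The derivative of $s_{b_0+Y,a}(z)$ with respect to $(Y,a)\in{\cal Y}\times\RR^m$ maps onto $E_z$, for all $z$ near $\Sigma_\rho$ and all small $(Y,a)$.

Let $d_0$ be the dimension of this parameter space. Along each of the hypersurfaces which cover $\Sigma$, the solutions $(z,Y,a)$ of $s_{b_0+Y,a}(z)=0$ in this region form a manifold of dimension $(r-1)+d_0-r=d_0-1$. Its projection on the parameter space has measure zero. Consequently, there are arbitrarily small $(Y,a)$ for which $s_{b_0+Y,a}$ has no zero in $\Sigma$. Thus $b_0$ lies in the closure of ${\cal O}$, and the proof is complete.

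\end{document}
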